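\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{A tricritical point for the granular Maxwell demon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shaken granular gas in two compartments joined by a small hole
collects on one side when the driving is weak. The standard theory finds
this transition to be of second order. We solve the same hydrodynamic
model with its full temperature profile and obtain the threshold exactly.
We prove that for every inelasticity there is exactly one tricritical
filling, above which the transition is of first order and hysteretic. For
nearly elastic grains it is reached when the bottom of the gas is only
22\% hotter than the top. In deep layers, the shaking speed needed to
dissolve the cluster approaches $\sqrt2$ times the speed at which it
forms.
\end{abstract}

\maketitle

Grains lose energy whenever they collide, so a crowded part of a granular
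gas cools and draws in still more grains \cite{GZ93}. The simplest
demonstration is a shaken box, divided in two by a wall with a small hole
at height $h$ \cite{SN96}. Under strong shaking both halves are equally
filled, while under weak shaking most grains gather on one side. For
anyone who wants to get rid of such a cluster, it matters whether the
process is reversible: does the cluster dissolve at the driving at which
it appeared?

Eggers \cite{E99} explained the experiment by balancing the fluxes which
leave the two compartments. He solved the hydrodynamic equations
numerically for one filling, and analytically for a uniform temperature
\cite{K98}. In both cases the bifurcation is continuous. His isothermal
flux has become the basis of the subject, with the conclusion that the
transition is of second order for two compartments and of first order for
three or more \cite{WMVL01,MWL01,M05,W08}. For two compartments, hysteresis
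has been obtained by adding a second opening \cite{MRWL04}, and in an urn
model with a postulated temperature law, which has a tricritical point
\cite{LD02,SPL03}. Closest to the present work, Leconte and Evesque
\cite{LE06,Ev11} pointed out that the order is decided by the third
derivative of the flux at its maximum. From measured flux curves they
inferred that it changes sign as the shaking gets stronger, which the
isothermal flux cannot do.

To our knowledge, this change has not been derived from the equations of
a granular gas. In this letter we show that it follows from the model of
Ref.~\cite{E99}, with nothing added, and we locate it. The opposite case
of a wide opening, where pressures rather than fluxes balance, is treated
in Ref.~\cite{BMGR01}.

The hole is small, so each compartment holds a stationary column with
$\bar N$ grains of unit mass per unit width. Its density $n(z)$ and
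temperature $T(z)$ obey \cite{E99}
\begin{equation}
\label{equ}
\partial_z(nT)=-gn,\qquad
\kappa\,\partial_z[T^{1/2}\partial_zT]=Dn^2T^{3/2}.
\end{equation}
For disks of radius $r$ and coefficient of restitution $e$, one has
$\kappa=1/(\sqrt\pi r)$ and $D=4\sqrt\pi r(1-e)$ \cite{JR85}. For spheres
only these two constants change. The temperature stays bounded at large
heights, and a bottom moving in a sawtooth with speed $v_b$ supplies the
heat flux
\begin{equation}
\label{bound}
-\kappa T^{1/2}\partial_zT=n\left[v_bT+\sqrt{2/\pi}\,v_b^2T^{1/2}\right]
\end{equation}
at $z=0$. We keep both terms. Grains escape through a hole of area $S$ at
the rate $F=Sn(h)\sqrt{T(h)/2\pi}$.

With $k=\sqrt{D/2\kappa}$ and $u_0=v_b/\sqrt{2\kappa D}$, there are three
dimensionless parameters,
\begin{equation}
\label{par}
x=k\bar N,\qquad H=gh/u_0^2,\qquad \eta=2\sqrt{\kappa D/\pi}.
\end{equation}
For disks, $x=r\bar N\sqrt{2\pi(1-e)}$, $H=8(1-e)gh/v_b^2$, and
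$\eta=4\sqrt{(1-e)/\pi}$. If the compartments contain $N(1/2\pm\epsilon)$
grains, their fillings are $x_\pm=x(1\pm2\epsilon)$, where $x$ is the mean
filling, and
\begin{equation}
\label{dte}
\partial_t\epsilon=[F(x_-)-F(x_+)]/N .
\end{equation}
The control parameter of Ref.~\cite{E99} is $\mu=Hx^2$. Below we prove the
following for every $\eta\ge0$.

(i) The symmetric state is stable for $H<H_c(x)$ and unstable for
$H>H_c(x)$, with $H_c$ given by (\ref{crit}). Each asymmetry
$0<\epsilon<1/2$ is stationary at exactly one value $H=H_*(\epsilon)$.

(ii) There is a single filling $x_t(\eta)$, with $1/2<x_t<1$, such that the
bifurcation is supercritical for $x<x_t$ and subcritical for $x>x_t$. In
the second case, stable symmetric and clustered states coexist in an
interval $H_s<H<H_c$, where $H_s=\min H_*$.

(iii) As $x\to\infty$, $H_*(\epsilon)/H_c\to1/(1+2\epsilon)$ and
$H_s/H_c\to1/2$.

The profile of a single column is known \cite{BRM01,BLM03}. In terms of
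$s=\int_z^\infty n\,dz$, the first equation (\ref{equ}) gives $nT=gs$. The
second becomes $\partial_s(s\,\partial_su)=k^2su$ for $u=T^{1/2}$, whose
bounded solution is $u=u_0I_0(ks)/A$. Condition (\ref{bound}) fixes the
amplitude:
\begin{equation}
\label{A}
A=BI_0,\qquad B+\eta B^2=I_1/I_0 ,
\end{equation}
where modified Bessel functions without an argument are taken at $x$. Put
$y=ks(h)$ and $J(x)=\ln x+\int_0^x[I_0^2(x')-1]\,dx'/x'$. Integrating
$dz=-ds/n$ up to the hole, we find
\begin{equation}
\label{flux}
F\propto\frac{Ay}{I_0(y)},\qquad J(y)=J(x)-HA^2 ,
\end{equation}
with a prefactor which is the same on both sides. For $x\to0$ at fixed
$\mu$, this reduces to the isothermal flux $x^2\exp(-Hx^2/4)$.

To analyze (\ref{flux}) we need some properties of $A$. Let
$\theta=x\,d/dx$. The product formulas for $I_0$ and $I_1$ \cite{Wat} give
\begin{equation}
\begin{split}
Q&\equiv\theta\ln I_0=2\textstyle\sum_n\zeta_{0n},\\
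a&\equiv\theta\ln I_1=1+2\textstyle\sum_n\zeta_{1n},
\end{split}
\end{equation}
with $\zeta_{ln}=x^2/(x^2+j_{ln}^2)$. The Bessel zeros satisfy
$j_{1n}>j_{0n}>2.4$, $\sum j_{0n}^{-2}=1/4$, and $\sum j_{1n}^{-2}=1/8$.
Bessel's equation reads
\begin{equation}
\label{ric}
P\equiv\theta Q=x^2-Q^2,\qquad \theta a=1+x^2-a^2 .
\end{equation}
Since $\theta\zeta=2\zeta(1-\zeta)$, both $Q$ and $a$ increase, and
\begin{equation}
\label{elem}
\begin{gathered}
Q<x^2/2,\quad a<1+x^2/4,\quad Q(2-Q)<P<2Q,\\
\theta P=2P(1-Q)+2Q^2>(2-Q)P .
\end{gathered}
\end{equation}
For $x\le2.4$ every $\zeta$ is below $1/2$, so there $P$ and $\theta a$
increase as well, and $\theta a<P$. We will use $Q(2.4)>1.8$ and the values
\begin{equation}
\label{val}
\begin{array}{c|cccc}
x&Q&P&a&\theta a\\ \hline
1/2&0.1212&0.2353&1.0619&0.1225\\
1&0.4464&0.8007&1.2402&0.4619
\end{array}
\end{equation}
The difference $b_0=a-Q$ starts as $1-x^2/4$ and obeys
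$\theta b_0=1-b_0^2-2Qb_0$, so it stays between 0 and 1.

The second term of (\ref{bound}) enters through
$\beta=\eta B/(1+2\eta B)$, which lies in $[0,1/2)$. We abbreviate
$\gamma=1-\beta$, $\delta=1-2\beta$, $c=\beta\gamma\delta$, and
$c_\beta=dc/d\beta$. Maximizing the polynomials over $\beta$ gives
\begin{equation}
\label{poly}
c<0.097,\qquad \gamma c<0.078,\qquad cc_\beta<0.035 .
\end{equation}
From (\ref{A}) we get $b\equiv\theta\ln B=\gamma b_0$ and
$\theta\beta=cb_0$, and therefore
\begin{equation}
\label{alpha}
\begin{split}
\alpha&\equiv\theta\ln A=Q+b=\beta Q+\gamma a,\\
\theta\alpha&=\beta P+\gamma\,\theta a-cb_0^2,\\
K&\equiv2b\alpha+\theta\alpha=P+\gamma+\delta b^2>0 .
\end{split}
\end{equation}
In particular $1/2<(Q+a)/2<\alpha\le a$.

We can now turn to the stability problem. With $G=J(y)$, the logarithm of
the flux is $L=\ln A+\phi(G)$, where $\phi=\ln[y/I_0(y)]$. Writing $q=Q(y)$
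and $p=P(y)$, we have $d\phi/dG=(1-q)/I_0^2(y)\equiv1/W$. At fixed $H$,
\begin{equation}
\label{dL}
\theta G=\alpha(2G-\Phi),\qquad
\theta L=\alpha\left[1+\frac{2G-\Phi}{W}\right],
\end{equation}
where $\Phi(x)=2J(x)-I_0^2/\alpha$. This function increases, because
$\theta\Phi=I_0^2K/\alpha^2$. Hence
$2G-\Phi(x)<2G-\Phi(y)<I_0^2(y)/q$, which shows that $\theta L>0$ whenever
$q\ge1$.

For $q<1$ the variables separate: $\theta L$ has the sign of
$\Psi(y)-\Phi(x)$, where $\Psi=2J(y)+W$ increases from $-\infty$ to
$+\infty$ as $q$ goes from 0 to 1. Thus $\theta L$ changes sign at a single
value $y_c(x)$, which increases with $x$. It is smaller than $x$, since
$\Psi(y)>\Phi(y)$. By (\ref{flux}), $\theta L$ then has the sign of $H_c-H$,
where
\begin{equation}
\label{crit}
\Psi(y_c)=\Phi(x),\qquad H_c=\frac{W(y_c)+I_0^2/\alpha}{2A^2}.
\end{equation}
According to (\ref{dte}), this is the threshold of the symmetric state.
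Differentiating $H_cA^2=J(x)-J(y_c)$ gives
$A^2\theta H_c=-\alpha W-\theta[J(y_c)]<0$. For small $x$ we recover the
isothermal value $\mu_c=4$. For large $x$, $J\simeq I_0^2/2x$ and $B$ tends
to a constant $B_\infty$, so
\begin{equation}
\label{large}
H_c\simeq1/(2B_\infty^2x).
\end{equation}
Thus $H_c$ falls from infinity to zero, and for each $H$ the flux has
exactly one maximum.

Asymmetric states are zeros of $\Delta=L(x_+)-L(x_-)$, which is positive
for $H\le H_c(x_+)$ and negative for $H\ge H_c(x_-)$. At any zero,
\begin{equation}
\partial_H\Delta=-A_+^2/W_++A_-^2/W_-<0 .
\end{equation}
Indeed, $x_+$ lies beyond the maximum, so $q_+<1$, and the claim is clear
if $q_-\ge1$. If $q_-<1$, equal fluxes and $A_+>A_-$ imply $y_+<y_-$, and so
$0<W_+<W_-$. The zero $H_*(\epsilon)$ is therefore unique and analytic,
which proves (i). Moreover, $\partial_t\epsilon$ has the sign of
$H-H_*(\epsilon)$, so the branch is stable where it rises and unstable
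where it falls. It diverges as $\epsilon\to1/2$, because $F(x_-)\to0$.

Expanding $\Delta$ for small $\epsilon$, we obtain
\begin{equation}
\label{branch}
H_*=H_c+\frac{2\alpha^2W}{3(2+w)A^2}\,\Sigma\,\epsilon^2+O(\epsilon^4),
\end{equation}
where $w=dW/dG$ and $\Sigma=(x/\alpha)^3\partial_x^3L$ are taken on the
critical line. The sign of $\Sigma$ is the criterion of Ref.~\cite{LE06}.

To compute it, let a prime denote $d/d\ln A$ and a dot $W\,d/dG$, so that
$\dot W=wW$. On the critical line, (\ref{dL}) gives $G'=-W$,
$G''=-W(2+\nu)$, and $G'''=-W(4+2\nu+\nu\rho)$, with
\[
\nu=\frac{\Phi'}{W}=\frac{I_0^2K}{\alpha^3W},\quad
\rho=\frac{\Phi''}{\Phi'}
=\frac1\alpha\left[2Q+\frac{\theta K}{K}-\frac{3\theta\alpha}{\alpha}\right].
\]
The chain rule yields $L''=-(2+\nu+w)$ and
\[
L'''=\dot w-2w^2-3w(2+\nu)-4-2\nu-\nu\rho .
\]
Since $\Sigma=L'''-3(\alpha-\theta\alpha)L''/\alpha^2$, we arrive at
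\begin{equation}
\label{Sigma}
\Sigma=(2+w)V/\alpha^2+\nu(\tau-3w)-\omega .
\end{equation}
Here $V$ and $\tau$ depend on $x$ alone,
\begin{equation}
\begin{split}
V&=3\alpha-2\alpha^2-3\theta\alpha,\\
\tau&=(3-2\alpha-2Q-\theta K/K)/\alpha,
\end{split}
\end{equation}
while $w$ and $\omega=4w+2w^2-\dot w$ depend on $y$ alone,
\begin{equation}
\label{w}
w=\frac{p+2q(1-q)}{(1-q)^2},\qquad
\omega=\frac{2q(4-5q+3p)}{(1-q)^3}.
\end{equation}
Both are positive, since $p>q$ by (\ref{elem}). Differentiating $K$ with
$\theta b=\gamma-2Qb-(2-\delta)b^2$, we can also write
\begin{equation}
\label{tau}
\begin{gathered}
\alpha K\tau=\gamma\Theta-E,\qquad E=2Q^2+P(2\alpha-1),\\
\Theta=3-4Q-b_0\Gamma,\\
\Gamma=1+3\gamma\delta(1-b_0)-6\gamma cb_0^2 ,
\end{gathered}
\end{equation}
where $1/2<\Gamma\le4-3b_0$ by (\ref{poly}). We now determine the sign of
$\Sigma$ in three ranges of $x$, uniformly in $\eta$.

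First let $x\ge1$. Up to $x=2.4$ we have
$\theta\alpha>0.46+0.34\beta-\beta\delta>0.4$, while
$3\alpha-2\alpha^2\le9/8$. Beyond $2.4$ we have $\alpha>1.8$ and
$\theta\alpha>-0.1$. Either way $V<0$. If $Q\ge3/4$, then $\Theta<0<E$.
Otherwise $x<2.4$, and (\ref{val}) gives $\alpha>0.843$, $E>0.94$, and
$\Theta<3-7Q/2-a/2<0.82$. Either way $\tau<0$. All terms of (\ref{Sigma})
are negative, so $\Sigma<0$.

For $x\le1$ we need a bound on $y_c$. The power series gives
$2J(x)-2\ln x<0.55x^2$ and $I_0>1+x^2/4>\alpha$. Together with
$\Psi>2\ln y+1$, (\ref{crit}) implies $y_c^2<x^2\exp(0.3x^2-2)$. From
(\ref{w}),
\[
w<\frac{2y^2}{(1-y^2/2)^2},\qquad
\omega<\frac{y^2(4+3y^2)}{(1-y^2/2)^3}.
\]
In particular $y_c^2<0.183$ and $w<0.45$.

Now let $x\le1/2$. Then $y_c^2<0.0365$, so $w<0.076$ and $\omega<0.16$. From
$1/2<\alpha<17/16$ and $\theta\alpha<1/4$ we get $2V/\alpha^2>0.31>\omega$.
From $Q<1/8$ and $b_0>7/8$ we get $\Theta>1.296$, $E<5/16$, and
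$K<1/4+2\gamma$. Since $\gamma>1/2$,
\[
\tau>\frac{1.296\gamma-5/16}{(17/16)(1/4+2\gamma)}>\frac14>3w .
\]
Hence $\Sigma>0$.

It remains to show that $\Sigma$ vanishes only once for $1/2\le x\le1$. We
regard
\begin{equation}
\label{Z}
Z\equiv\frac{\alpha^2\Sigma}{2+w}
=V-\frac{I_0^2K}{\alpha}\,\frac{3w-\tau}{W(2+w)}-\frac{\alpha^2\omega}{2+w}
\end{equation}
as a function of $x$ and $y$, and show that both partial derivatives are
negative at $y=y_c$. As $y_c$ increases with $x$, this is sufficient.

For all $x\le1$, (\ref{ric}) and (\ref{elem}) give
$\theta a>x^2/2-x^4/16$. This exceeds $P/2$, because $Q/x^2$ decreases and
so $Q>0.446x^2$. Thus $-P/2<\theta b_0<0$, and by integration
$b_0>1-Q/2$. It follows that $\theta b<0$ and $\alpha>1/2+3Q/4$. On
$[1/2,1]$ we also have
\begin{equation}
\begin{gathered}
0.121<Q<0.447,\quad 0.235<P<0.801,\\
Q<0.65P,\quad \alpha<5/4,\quad 0<\theta a-c\le\theta\alpha<P .
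\end{gathered}
\end{equation}

Consider the dependence on $y$. With $d=y^2-2q>0$, (\ref{w}) gives
\[
\dot w-w(2+w)=\frac{q^3(4-3q)+2d(1-q+q^2)+d^2}{(1-q)^4}>0 .
\]
Since $\theta K<\theta P<2K$ and $2Q<1$, we have $\tau>-2$. The dot
derivative of $(3w-\tau)/[W(2+w)]$ is therefore
\[
\frac{(6+\tau)\dot w-(3w-\tau)w(2+w)}{W(2+w)^2}
>\frac{w(6+2\tau-3w)}{W(2+w)}>0 .
\]
The last term of (\ref{Z}) contains
\[
\frac{\omega}{2+w}=\frac{2q}{1-q}
\left[3-\Bigl(1+\frac{p-q}{2-q}\Bigr)^{-1}\right],
\]
which increases because $p-q$ is positive and increasing, by
(\ref{elem}). Thus $\partial_yZ<0$.

For the dependence on $x$, we already know that $\alpha$ increases. By
(\ref{tau}) it is then enough that $V$ and $I_0^2\gamma\Theta/\alpha^2$
decrease, while $I_0^2E/\alpha^2$ and $I_0^2K/\alpha$ increase. We take these
in turn.

(a) Let $M=\beta P+\gamma\,\theta a$, so that $M>0.122$ and
$M\ge\theta\alpha$. Each $\zeta$ obeys
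$\theta^2\zeta=2(1-2\zeta)\theta\zeta>1.4\,\theta\zeta$, and so
\[
\begin{split}
\theta^2\alpha&=\beta\,\theta P+\gamma\,\theta^2a
-3cb_0\,\theta b_0-cc_\beta b_0^3\\
&>1.4M-0.035 .
\end{split}
\]
Hence $\theta V=(3-4\alpha)\theta\alpha-3\theta^2\alpha<0.105-3.2M<0$.

(b) The derivative of $I_0^2\gamma\Theta/\alpha^2$ has the sign of
\begin{equation}
\label{b}
\theta\Theta+\Theta\,(2Q-\beta\delta b_0-2\theta\alpha/\alpha).
\end{equation}
We have $\partial(b_0\Gamma)/\partial b_0\le1$ and
\[
-\partial\Gamma/\partial\beta=3(3-4\beta)(1-b_0)+6(\gamma c_\beta-c)b_0^2 .
\]
With $\theta\beta=cb_0$ and (\ref{poly}), this gives
\[
\theta\Theta<-4P+P/2+0.44Q+0.21<-2.3P .
\]
If $\Theta\ge0$, we use $\Theta<5/2-15Q/4$ and $Q<P/(2-Q)$ to bound the
second term of (\ref{b}) by $2Q\Theta<2.2P$. If $\Theta<0$, we use
$\Theta\ge3-4Q-4/3>-0.13$ to bound it by $0.13(1/8+4P)<P$. So (\ref{b}) is
negative.

(c) The ratio $Q/\alpha=1/(1+b/Q)$ increases. So does the other part of
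$E/\alpha^2$, since
\[
\theta\ln\frac{P(2\alpha-1)}{\alpha^2}
=\frac{\theta P}{P}+\frac{2(1-\alpha)\theta\alpha}{\alpha(2\alpha-1)}
>1.4-0.5 .
\]

(d) The derivative of $I_0^2K/\alpha$ has the sign of
\[
\theta P-cb_0(1+2b^2)+(2Q\alpha-P)\frac K\alpha
-\Bigl(\frac{\theta\alpha}{\alpha}+4\beta b\Bigr)\theta b .
\]
The last term is positive, and the second exceeds $-0.253$ by
(\ref{poly}). The third exceeds $-P(1-\alpha)K/\alpha$. For $\alpha<1$, the
bounds $\theta\alpha<2Q$ and $\alpha>1/2+3Q/4$ give
\[
(1-\alpha)\frac K\alpha<2\alpha(1-\alpha)
+4Q\Bigl(\frac12-\frac{3Q}4\Bigr)^2<0.6 .
\]
The sum is thus larger than $(1.4-0.65P)P-0.253>0$.

We conclude that $\Sigma$ has a single, simple zero $x_t$, which lies
between $1/2$ and 1. For $x>x_t$ the branch (\ref{branch}) first falls
below $H_c$, and later diverges. For each $H$ between its minimum $H_s$
and $H_c$ it has a rising crossing, which is a stable cluster coexisting
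with the stable symmetric state. This completes the proof of (ii).

The width of the hysteresis loop can be found for deep layers. Fix
$\epsilon$, choose $1<\lambda<x_+/x_-$, and set
$H=\lambda/(2B_\infty^2x_+)$. As $x\to\infty$, (\ref{flux}) gives
$G_+\simeq-(\lambda-1)J(x_+)$, so $L(x_+)<\ln A_++G_+\to-\infty$. On the
other side $H<H_c(x_-)$ by (\ref{large}), so $L(x_-)>L(1)$, which stays
bounded as $H\to0$. Hence $\Delta<0$ for large $x$, and
$H_c(x_+)<H_*<H$. Letting $\lambda\to1$ gives the first limit in (iii). The
second follows by taking $\epsilon$ close to $1/2$, since always
$H_*>H_c(2x)$. As $H\propto v_b^{-2}$, the shaking must become faster by a
factor $\sqrt2$ to undo the clustering.

\begin{table}
\caption{The terms of (\ref{Sigma}) and the threshold $\mu_c=H_cx^2$,
evaluated by hand from the power series of the Bessel functions. The value
$\eta=0.5046$ corresponds to disks with $e=0.95$. The proofs do not depend
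on this table.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\eta$&0&0&0.5046&0.5046&0.5046\\
$x$&0.64&0.65&0.63056&0.72&0.73\\ \hline
$\alpha$&1.1007&1.1038&1.0019&1.0257&1.0286\\
$y_c^2$&0.05638&0.05819&0.04961&0.06471&0.06653\\
$V/\alpha^2$&0.2351&0.2153&0.5493&0.3214&0.2951\\
$\tau$&0.2220&0.2015&0.4876&0.2556&0.2289\\
$\nu$&1.8969&1.8939&2.0409&2.0275&2.0257\\
$w$&0.1165&0.1203&0.1021&0.1343&0.1382\\
$\omega$&0.2455&0.2540&0.2138&0.2853&0.2942\\ \hline
$\Sigma$&0.011&$-0.099$&1.311&0.102&$-0.039$\\
$\mu_c$&3.92&3.91&5.27&5.39&5.40
\end{tabular}
\end{ruledtabular}
\end{table}

Numerical values follow from Table~\ref{tab}. The case $\eta=0$ is the limit
$e\to1$ at fixed $x$. There the mean free path near the bottom is smaller
than the scale height by a factor of order $\sqrt{1-e}/x$, so
hydrodynamics is at its most reliable. We find
\begin{equation}
\label{xt}
x_t=0.641,\qquad \mu_t=3.92,\qquad H_t=9.53 .
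\end{equation}
The ratio of bottom to top temperature at this point is $I_0^2=1.22$. Thus
the isothermal theory starts to give the wrong order of the transition
while its threshold is still correct to 2\%. Physically, heat has to pass
through the lower grains to reach the upper ones. The temperature
$u_0^2/A^2$ at the top then falls exponentially with the filling rather
than as a power, which steepens the falling side of the flux curve.

The simulations of Ref.~\cite{E99} had $N=360$, $r=0.01$, $e=0.95$, and
compartments of width 1.6, so $x=0.631$. Table~\ref{tab} gives a continuous
transition at $\mu_c=5.27$, compared with the reported 5.4. But for this
inelasticity $x_t=0.727$, so the same box is tricritical at $N\approx415$.
If instead $N$ is varied at fixed driving, the transition is subcritical
for $H<H_c(x_t)$, that is for strong shaking. This is the trend found in
Refs.~\cite{LE06,Ev11}. We claim only qualitative agreement with those
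experiments, whose flux at small fillings differs from that of the model.

Finally, we include fluctuations by letting single grains jump at random
with the rates $F(x_\pm)$, as in urn models \cite{LD02,SPL03}. Detailed
balance gives ${\cal P}_{i+1}/{\cal P}_i=F_{N-i}/F_{i+1}$, where ${\cal P}_i$
is the probability of finding $i$ grains on the left and $F_i$ is their
flux. For large $N$ at fixed $x$,
\begin{equation}
\ln\frac{{\cal P}(\epsilon)}{{\cal P}(0)}=-N\Omega(\epsilon)+o(N),\qquad
\Omega=\int_0^\epsilon\Delta\,d\epsilon' .
\end{equation}
If $x>x_t$ and $H=H_c$, then $\Delta<0$ for small $\epsilon$, so
$\min\Omega<0$. By continuity, $\min\Omega$ first becomes negative at some
$H_1<H_c$, where $\epsilon=0$ is still a nondegenerate local minimum. The
most probable asymmetry therefore jumps at $H_1$, and the transition is of
first order in the statistical sense as well.

At the point (\ref{xt}) the next order is needed. Replacing $x$ by
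$x(1+\xi)$ in (\ref{flux}), the coefficients of $\xi,\dots,\xi^5$ in $G$ are
$-1.1652$, $-2.0220$, $-0.1431$, $-0.4171$, and $0.1687$. The first five
derivatives of $\phi$ are $0.9449$, $-0.1043$, $-0.1864$, $-0.2913$, and
$-0.2965$, and $\ln A$ contains $0.3317\xi^3+0.2000\xi^5$. The cubic term of
$L$ then cancels, which is an independent check of (\ref{xt}), and the
quintic term is $0.59\,\xi^5$. Hence $\epsilon\simeq0.71(H/H_c-1)^{1/4}$. At
threshold $\Omega\simeq6.3\,\epsilon^6$, the usual tricritical form, for which
fluctuations scale as $N^{-1/6}$ instead of $N^{-1/4}$.

In conclusion, the granular demon has a second order transition only in
thin layers. Beyond a single, modest filling the same equations give a
jump and hysteresis. For $x<x_t$ we have shown that the branch leaves the
symmetric state continuously, but we have not excluded folds at finite
asymmetry. The results are exact within the model
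(\ref{equ})--(\ref{dte}), which assumes a dilute gas without convection and
a Maxwellian distribution at the bottom and at the hole. At fixed $x$ and
$H$ the density is proportional to $1/h$, so the gas can always be kept
dilute, although the required height grows exponentially with $x$. The
tricritical point needs no such extreme conditions, and lies only 15\%
above the filling of the original simulations.

\begin{thebibliography}{99}

\bibitem{GZ93} I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. {\bf 70},
1619 (1993).

\bibitem{SN96} H. J. Schlichting and V. Nordmeier, Math. Naturwiss.
Unterr. {\bf 49}, 323 (1996).

\bibitem{E99} J. Eggers, Phys. Rev. Lett. {\bf 83}, 5322 (1999);
arXiv:cond-mat/9906275.

\bibitem{K98} V. Kumaran, Phys. Rev. E {\bf 57}, 5660 (1998).

\bibitem{WMVL01} K. van der Weele, D. van der Meer, M. Versluis, and
D. Lohse, Europhys. Lett. {\bf 53}, 328 (2001).

\bibitem{MWL01} D. van der Meer, K. van der Weele, and D. Lohse, Phys. Rev.
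E {\bf 63}, 061304 (2001).

\bibitem{M05} R. Mikkelsen, K. van der Weele, D. van der Meer,
M. van Hecke, and D. Lohse, Phys. Rev. E {\bf 71}, 041302 (2005).

\bibitem{W08} K. van der Weele, Contemp. Phys. {\bf 49}, 157 (2008).

\bibitem{MRWL04} D. van der Meer, P. Reimann, K. van der Weele, and
D. Lohse, Phys. Rev. Lett. {\bf 92}, 184301 (2004).

\bibitem{LD02} A. Lipowski and M. Droz, Phys. Rev. E {\bf 65}, 031307
(2002); see also arXiv:cond-mat/0201472.

\bibitem{SPL03} G. M. Shim, B. Y. Park, and H. Lee, Phys. Rev. E {\bf 67},
011301 (2003).

\bibitem{LE06} M. Leconte and P. Evesque, arXiv:physics/0609204.

\bibitem{Ev11} P. Evesque, Poudres \& Grains {\bf 16}, 1 (2007);
arXiv:1111.5507.

\bibitem{BMGR01} J. J. Brey, F. Moreno, R. Garc\'{\i}a-Rojo, and
M. J. Ruiz-Montero, Phys. Rev. E {\bf 65}, 011305 (2001).

\bibitem{JR85} J. T. Jenkins and M. W. Richman, Phys. Fluids {\bf 28}, 3485
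(1985).

\bibitem{BRM01} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. E
{\bf 63}, 061305 (2001).

\bibitem{BLM03} Y. Bromberg, E. Livne, and B. Meerson,
arXiv:cond-mat/0305557.

\bibitem{Wat} G. N. Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, 1944), Chap.~XV.

\end{thebibliography}

\end{document}
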